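# A Short Correctness Proof of Heuristic Search Value Iteration for One-Sided Partially Observable Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-sided partially observable stochastic game (POSG), a player with imperfect information faces an opponent who sees everything. Horák, Bošanský, Kovařík and Kiekintveld showed that heuristic search value iteration (HSVI) approximates the value of every discounted zero-sum game of this kind. Their proof, like its later adaptations, first develops a theory of the optimal value function. We give a proof that needs no such theory. We (1) describe the state of the algorithm by two polytopes of payoff vectors that satisfy opposite inclusions, (2) deduce termination from Dini's theorem, for the unmodified algorithm and all admissible parameters, and (3) obtain the validity of the bounds and an $\varepsilon$-Nash equilibrium from two telescoping sums. The informed player's strategy requires a small correction, since the original rule fails in a six-state game.

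## 1. Introduction

Many security problems set a defender with limited sensors against an attacker who must be assumed to know everything. One-sided POSGs model such conflicts when their duration is unbounded. The standard solver is the HSVI algorithm of Horák et al. [1]. It keeps a lower and an upper bound on the value and refines them at beliefs chosen by a forward search.

The main theorem of [1] (Theorem 3 there) states that the search terminates with the bounds at most $\varepsilon$ apart at the initial belief. A companion result (Theorem 4 there) turns the bounds into an $\varepsilon$-Nash equilibrium. Result numbers for [1] refer throughout to its arXiv version of October 2020.

The original argument has several layers. It shows that the optimal value function $V^*$ is convex and Lipschitz, decomposes strategies, and establishes the Bellman equation for $V^*$. From these it derives the validity of the bounds. Termination then follows by packing beliefs separately at each search depth. Finally, a second pair of invariants and two inductions on truncated strategies give the equilibrium.

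Our contribution is a proof built on two observations.

- **One invariant is enough.** The data of the algorithm define polytopes $P$ and $Q$ with $P\subseteq\Phi(P)$ and $\Phi(Q)\subseteq Q$, where $\Phi$ is a one-stage operator on sets. These inclusions give strategies for both players directly. The strategies certify the bounds, so no property of $V^*$ has to be established.
- **A small update cannot end a trial.** The gap between the bounds converges uniformly, so in an infinite run all late updates are small. The search would then descend forever, which its growing thresholds forbid.

We prove the main theorem exactly as stated in [1]. The companion result is false if the informed player uses the upper bound itself, as [1] prescribes (Proposition 6.3). We prove it with the same $\varepsilon$ and the same HSVI output, letting that player use the support function of $Q$ instead.

After discussing related work (Section 2), we recall the model (Section 3) and prove one lemma about stage games (Section 4). We then prove termination (Section 5) and construct the strategies (Section 6). Appendix A contains the proof of the stage-game lemma and the counterexample.

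## 2. Related Work

HSVI was introduced for partially observable Markov decision processes by Smith and Simmons [2]. The closest work to ours is [1]. From it we take the algorithms, value composition, the change of variables in Lemma 4.2, and the comparison of two stage games in Lemma 5.2.

Yan et al. extend the approach to continuous state spaces, again through convexity and a fixed-point characterisation of $V^*$ [3], and adapt the strategy extraction [4]. Kaplowitz et al. [5] extend it to constrained action sets. These works enlarge the model and build on the original argument. We keep the model and shorten the argument.

Our tools have precedents in other settings. The inclusion $P\subseteq\Phi(P)$ is the self-generation property of Abreu, Pearce and Stacchetti [6]. Inner and outer polytopes for their operator were used by Judd, Yeltekin and Conklin [7]. Letting the uninformed player track a payoff vector is the idea behind dual games [8] and continual resolving [9]. Uniform convergence of monotone Lipschitz approximations is used by Akian, Chancelier and Tran [10, 11] in multistage optimisation. What we add is the combination of these ideas for HSVI, in particular the polytope $Q$ and Lemma 5.2, together with the counterexample.

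## 3. Game Model: One-Sided POSGs

**Definition 3.1 (One-sided POSG).** A game consists of finite sets $S,A_1,A_2,O$ of states, actions and observations, transition probabilities $T(o,s'\mid s,a_1,a_2)$, rewards $R(s,a_1,a_2)$, and a discount factor $\gamma\in(0,1)$.

The first state is drawn from a belief $b^{\rm init}\in\Delta(S)$. At each stage the players act simultaneously, and $T$ produces an observation and the next state. A strategy $\sigma_1$ of player 1 maps his past actions and observations to $\Delta(A_1)$. A strategy $\sigma_2$ of player 2 maps the entire history, including the current state, to $\Delta(A_2)$.

Let $R_n$ be the reward at stage $n$. Player 1 maximises, and player 2 minimises,
$$J_b(\sigma_1,\sigma_2)=\mathbb E\sum_{n\ge1}\gamma^{n-1}R_n ,$$
where $b$ is the initial belief. We write $V^*(b)=\sup_{\sigma_1}\inf_{\sigma_2}J_b(\sigma_1,\sigma_2)$. A pair of strategies is an *$\varepsilon$-Nash equilibrium* if neither player can gain more than $\varepsilon$ by deviating, starting from $b^{\rm init}$.

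Put
$$L=\frac{\min R}{1-\gamma},\qquad U=\frac{\max R}{1-\gamma},\qquad \delta=\frac{U-L}{2},\qquad B=[L,U]^S .$$
We assume $\delta>0$, since otherwise the payoff is constant. A vector $\alpha\in\mathbb R^S$ acts on beliefs by $\alpha(b)=\sum_s b(s)\alpha(s)$, and vectors are compared coordinatewise. The belief concentrated on $s$ is $e_s$.

If the entries of $\alpha$ lie in an interval of length $2\delta$, then $\alpha$ is $\delta$-Lipschitz for $\|\cdot\|_1$. Indeed, subtracting the midpoint of the interval from every entry does not change $\alpha(b)-\alpha(b')$.

*Stage strategies* are $\pi_1\in\Delta(A_1)$ and $\pi_2:S\to\Delta(A_2)$. They determine observation probabilities $p$ and posterior beliefs $\tau$ through
$$p(o\mid b,a_1,\pi_2)\,\tau(b,a_1,\pi_2,o)(s')=\sum_{s,a_2}b(s)\,\pi_2(a_2\mid s)\,T(o,s'\mid s,a_1,a_2). \tag{1}$$
The posterior is arbitrary when $p=0$. We set $\mathbb P_{b,\pi_1,\pi_2}[a_1,o]=\pi_1(a_1)\,p(o\mid b,a_1,\pi_2)$.

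## 4. Stage Games and Value Composition

For $V:\Delta(S)\to\mathbb R$, the *stage game of $V$ at $b$* has payoff
$$u^{V,b}(\pi_1,\pi_2)=\mathbb E_{b,\pi_1,\pi_2}[R]+\gamma\sum_{a_1,o}\mathbb P_{b,\pi_1,\pi_2}[a_1,o]\;V(\tau(b,a_1,\pi_2,o)).$$
We write $[HV](b)=\sup_{\pi_1}\inf_{\pi_2}u^{V,b}(\pi_1,\pi_2)$. Clearly $V\le V'$ implies $HV\le HV'$.

**Definition 4.1 (Value composition).** Let $K\subset\mathbb R^S$ be a nonempty polytope, and let $V_K(b)=\max_{\alpha\in K}\alpha(b)$ be its support function. A *composition from $K$* is a vector
$$\mathsf{valcomp}(\pi_1,\bar\alpha)(s)=\min_{a_2}\sum_{a_1}\pi_1(a_1)\Big[R(s,a_1,a_2)+\gamma\sum_{o,s'}T(o,s'\mid s,a_1,a_2)\,\alpha_{a_1,o}(s')\Big], \tag{2}$$
where $\pi_1\in\Delta(A_1)$ and $\bar\alpha=(\alpha_{a_1,o})\in K^{A_1\times O}$. We define
$$\Phi(K)=\{\alpha\in B:\ \alpha\le\beta\text{ for some composition }\beta\text{ from }K\}.$$

The operator $\Phi$ preserves inclusions. If $K\subseteq B$, then every composition from $K$ lies in $B$, and hence in $\Phi(K)$, because rewards lie in $[(1-\gamma)L,(1-\gamma)U]$.

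**Lemma 4.2.** *Let $K$ be a nonempty polytope. Then $\Phi(K)$ is convex. Every stage game of $V_K$ has a saddle point, and*
$$[HV_K](b)=\max\{\beta(b):\ \beta\text{ is a composition from }K\}.$$

The sum in (2) is linear in the variables $\pi_1(a_1)$ and $\pi_1(a_1)\alpha_{a_1,o}$, so one application of the bilinear minimax theorem suffices. The proof is in Appendix A.

## 5. Heuristic Search Value Iteration for One-Sided POSGs

### 5.1. Bounds and Updates

The algorithm stores a finite set $\Gamma$ of vectors and a finite set $\Upsilon=\{(b_i,y_i)\}$ of belief-value pairs. They define
$$V_{\rm LB}(b)=\max_{\alpha\in\Gamma}\alpha(b),\qquad V_{\rm UB}(b)=\min_{\lambda}\Big[\sum_i\lambda_iy_i+\delta\Big\|b-\sum_i\lambda_ib_i\Big\|_1\Big],$$
where $\lambda$ ranges over probability vectors.

As a minimum of $\delta$-Lipschitz functions, $V_{\rm UB}$ is $\delta$-Lipschitz. It is also the value of a linear program with $b$ on the right-hand side, so by linear programming duality it is a maximum of finitely many linear functions on $\Delta(S)$. Thus Lemma 4.2 applies to both bounds.

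**Initialisation.** We start with $\Gamma=\{\alpha_0\}$ and $\Upsilon=\{(e_s,v(s)):s\in S\}$. Here $\alpha_0$ is the value of the uniform strategy of player 1, and $v$ is the value of the game in which he too sees the state. Both are values of finite, fully observed discounted games. They therefore lie in $B$ and satisfy Shapley's equations [12]:
$$\alpha_0=\mathsf{valcomp}(\pi_1^{\rm unif},\alpha_0),\qquad v(s)=\max_{\pi_1}\mathsf{valcomp}(\pi_1,v)(s). \tag{3}$$
A single vector in the second argument stands for a constant family.

**Update at $b$.** Add to $\Gamma$ a composition from $\mathrm{Conv}(\Gamma)$ with the largest value at $b$, and add $(b,[HV_{\rm UB}](b))$ to $\Upsilon$. Primes will denote objects after an update. The lower bound can only rise, the upper bound can only fall, and
$$V'_{\rm LB}(b)\ge[HV_{\rm LB}](b),\qquad V'_{\rm UB}(b)\le[HV_{\rm UB}](b). \tag{4}$$

### 5.2. Two Polytopes

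Define
$$P=\mathrm{Conv}(\Gamma),\qquad Q=\{\alpha\in B:\ \alpha(b_i)\le y_i\text{ for all }i\}.$$
Then $V_P=V_{\rm LB}$. For $\alpha\in Q$ and every probability vector $\lambda$, the Lipschitz property of $\alpha$ gives
$$\alpha(b)\le\sum_i\lambda_iy_i+\delta\Big\|b-\sum_i\lambda_ib_i\Big\|_1 . \tag{5}$$
Hence $V_Q\le V_{\rm UB}$.

**Lemma 5.1.** *After any sequence of updates, $P\subseteq\Phi(P)$ and $\Phi(Q)\subseteq Q\neq\varnothing$.*

*Proof.* Initially $P=\{\alpha_0\}$ and $Q=\{\alpha\in B:\alpha\le v\}$. The claims follow from (3), since (2) is monotone in $\bar\alpha$. Now suppose they hold before an update at $b$.

The old vectors of $\Gamma$ and the new one all lie in the convex set $\Phi(P)$. Hence $P'\subseteq\Phi(P)\subseteq\Phi(P')$.

Every $\alpha\in\Phi(Q)$ lies in $Q$. By Lemma 4.2 it also satisfies $\alpha(b)\le[HV_Q](b)\le[HV_{\rm UB}](b)$, which is the new constraint. Hence $\Phi(Q)\subseteq Q'$. It follows that $Q'\ne\varnothing$ and $\Phi(Q')\subseteq\Phi(Q)\subseteq Q'$. ∎

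In particular $P\subseteq B$, so $V_{\rm LB}$ is $\delta$-Lipschitz with values in $[L,U]$. Also $L\le V_Q\le V_{\rm UB}\le v\le U$, where the third inequality comes from putting weight $b(s)$ on each initial point $(e_s,v(s))$. Consequently:

> The *gap* $g=V_{\rm UB}-V_{\rm LB}$ is $2\delta$-Lipschitz, satisfies $|g|\le2\delta$, and never increases under updates.

### 5.3. The Algorithm

Fix $\varepsilon>0$ and $0<D<(1-\gamma)\varepsilon/(2\delta)$. Define
$$\rho(0)=\varepsilon,\qquad \rho(t+1)=\frac{\rho(t)-2\delta D}{\gamma},\qquad \mathrm{excess}_t(b)=g(b)-\rho(t).$$
With $\kappa=2\delta D/(1-\gamma)<\varepsilon$, we have $\rho(t)=\kappa+\gamma^{-t}(\varepsilon-\kappa)\to\infty$.

**Algorithm 1** (HSVI; Algorithm 4 of [1]). Initialise the bounds. While $\mathrm{excess}_0(b^{\rm init})>0$, run a *trial* $\mathtt{Explore}(b^{\rm init},0)$. The procedure $\mathtt{Explore}(b,t)$ is as follows.

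1. Let $\pi_1$ be optimal for player 1 in the stage game of $V_{\rm UB}$ at $b$. Let $\pi_2$ be optimal for player 2 in the stage game of $V_{\rm LB}$ at $b$.
2. Update at $b$.
3. For $j=(a_1,o)$, put $p_j=\mathbb P_{b,\pi_1,\pi_2}[a_1,o]$ and $\tau_j=\tau(b,a_1,\pi_2,o)$. Choose $j$ maximising $p_j\cdot\mathrm{excess}_{t+1}(\tau_j)$.
4. If this maximum is positive, call $\mathtt{Explore}(\tau_j,t+1)$ and then update at $b$ again.

Every call $\mathtt{Explore}(b,t)$ begins with $g(b)>\rho(t)$, because of the test that precedes it.

**Lemma 5.2.** *If step 2 of a call lowers the gap by at most $\delta D$ at every belief, then that call makes a recursive call.*

*Proof.* Let $g$ and $g'$ be the gaps before and after step 2. By (4) and the optimality of $\pi_1$ and $\pi_2$,
$$g'(b)\le[HV_{\rm UB}](b)-[HV_{\rm LB}](b)\le u^{V_{\rm UB},b}(\pi_1,\pi_2)-u^{V_{\rm LB},b}(\pi_1,\pi_2)=\gamma\sum_jp_j\,g(\tau_j).$$
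Using $g\le g'+\delta D$, first at $b$ and then at each $\tau_j$, we obtain
$$\rho(t)<g(b)\le\gamma\sum_jp_j\,g'(\tau_j)+2\delta D .$$
Since $\sum_jp_j=1$, this says that $\sum_jp_j\,\big(g'(\tau_j)-\rho(t+1)\big)>0$. Some term is therefore positive, and so is the maximum in step 3. ∎

**Theorem 1.** *For every $\varepsilon>0$ and $0<D<(1-\gamma)\varepsilon/(2\delta)$, Algorithm 1 halts, and its output satisfies $V_{\rm UB}(b^{\rm init})-V_{\rm LB}(b^{\rm init})\le\varepsilon$.*

*Proof.* The inequality is the stopping condition, so suppose that the algorithm never halts. It then makes infinitely many calls and updates.

The successive gaps form a bounded, nonincreasing sequence of $2\delta$-Lipschitz functions on the compact set $\Delta(S)$. Their pointwise limit is Lipschitz, so by Dini's theorem the convergence is uniform. From some moment on, therefore, no update lowers the gap by more than $\delta D$ anywhere.

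By Lemma 5.2, every call that begins after this moment recurses, so the depth $t$ is unbounded. But a call at depth $t$ requires $\rho(t)<g(b)\le2\delta$, and $\rho(t)\to\infty$. This is a contradiction. ∎

*Remark.* The argument also bounds the number of trials. Fix a finite $D/8$-net $N$ of $\Delta(S)$. By Lemma 5.2, the deepest call of each trial lowers $g$ somewhere by more than $\delta D$. The decrease is $4\delta$-Lipschitz, so it exceeds $\delta D/2$ at a point of $N$. Since $\sum_{b\in N}g(b)$ can fall by at most $4\delta|N|$ in total, there are at most $8|N|/D$ trials.

## 6. Using the Bounds to Play

Fix $\Gamma$ and $\Upsilon$ at any moment of the run. We now construct strategies that attain the two bounds. Ties are broken by any fixed rule, and $s_n$ denotes the state at stage $n$.

### 6.1. Strategy of Player 1

**Algorithm 2** (Algorithm 5 of [1]). Start from a vector $w_1\in\Gamma$ with $w_1(b^{\rm init})=V_{\rm LB}(b^{\rm init})$. At stage $n$:

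1. Choose $\pi_1$ and $\bar\alpha\in P^{A_1\times O}$ with $\mathsf{valcomp}(\pi_1,\bar\alpha)\ge w_n$.
2. Play $a_1\sim\pi_1$, observe $o$, and set $w_{n+1}=\alpha_{a_1,o}$.

The choice in step 1 is possible because $w_n\in P\subseteq\Phi(P)$. In [1], a particular feasible choice is made by maximising at an assumed belief. Our proof covers every feasible choice.

**Proposition 6.1.** *The strategy $\sigma_1$ of Algorithm 2 satisfies $J_{b^{\rm init}}(\sigma_1,\sigma_2)\ge V_{\rm LB}(b^{\rm init})$ for all $\sigma_2$.*

*Proof.* Condition on the full history up to $s_n$ and on player 2's action $a_2$ at stage $n$. The conditional expectation of $R_n+\gamma w_{n+1}(s_{n+1})$ is the sum in (2) for this $a_2$ and $s=s_n$. It is therefore at least $w_n(s_n)$, so
$$\mathbb E[R_n]\ge\mathbb E[w_n(s_n)]-\gamma\,\mathbb E[w_{n+1}(s_{n+1})].$$
Multiply by $\gamma^{n-1}$ and sum over $n$. Since all $w_n$ lie in $B$, the right-hand side telescopes to $w_1(b^{\rm init})$. ∎

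### 6.2. Strategy of Player 2

**Algorithm 3** (Algorithm 6 of [1], with input function $V$). Start from $\mu_1=b^{\rm init}$. At stage $n$:

1. Let $\pi_2$ be optimal for player 2 in the stage game of $V$ at $\mu_n$, and play $a_2\sim\pi_2(\cdot\mid s_n)$.
2. Observe $(a_1,o)$ and set $\mu_{n+1}=\tau(\mu_n,a_1,\pi_2,o)$.

**Proposition 6.2.** *The strategy $\sigma_2$ of Algorithm 3 with $V=V_Q$ satisfies $J_{b^{\rm init}}(\sigma_1,\sigma_2)\le V_Q(b^{\rm init})$ for all $\sigma_1$.*

*Proof.* Let $\omega_n$ be player 1's history before stage $n$. It determines $\mu_n$ and $\pi_2$.

Given $\omega_n$, the state $s_n$ has law $\mu_n$. This holds for $n=1$. If it holds for $n$, then the conditional probability of $(a_1,o,s')$ is $\sigma_1(\omega_n)(a_1)$ times the right-hand side of (1) with $b=\mu_n$. Conditioning further on $(a_1,o)$ gives the claim for $n+1$. Hence
$$\mathbb E\big[R_n+\gamma V_Q(\mu_{n+1})\mid\omega_n\big]=u^{V_Q,\mu_n}(\sigma_1(\omega_n),\pi_2)\le[HV_Q](\mu_n)\le V_Q(\mu_n).$$
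The last inequality follows from Lemma 4.2 and $\Phi(Q)\subseteq Q$. Take expectations and telescope as before. ∎

### 6.3. The Equilibrium

**Theorem 2.** *Throughout Algorithm 1, we have $V_{\rm LB}\le V^*\le V_Q\le V_{\rm UB}$ on $\Delta(S)$. At termination, Algorithm 2 and Algorithm 3 with $V=V_Q$ form an $\varepsilon$-Nash equilibrium.*

*Proof.* Propositions 6.1 and 6.2 use only Lemmas 4.2 and 5.1, so they hold for any starting belief. Together with (5), they give the chain of inequalities.

At termination, the interval $[V_{\rm LB}(b^{\rm init}),V_{\rm UB}(b^{\rm init})]$ has length at most $\varepsilon$ and contains the payoff of the two strategies. No deviation of player 1 raises the payoff above this interval, and no deviation of player 2 lowers the payoff below it. ∎

The polytope $Q$ is read directly from $\Upsilon$. In the variables of Lemma 4.2, the stage game of $V_Q$ is a linear program. The use of $V_Q$ is our only departure from [1], and some departure is necessary.

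**Proposition 6.3.** *There is a six-state game in which, for $\varepsilon=1/2$ and every admissible $D$, Algorithm 3 with the final $V=V_{\rm UB}$ is not part of any $\varepsilon$-Nash equilibrium.*

The reason is that linear functions supporting $V_{\rm UB}$ can leave the box $B$, and their compositions need not be $\delta$-Lipschitz. The example, given in Appendix A, also contradicts the Lipschitz assertion of Proposition 7.2 in [1] and the inequality $HV_{\rm UB}\le V_{\rm UB}$ of Lemma 10.11 there. It is not needed for Theorems 1 and 2.

## 7. Conclusions

The correctness of HSVI for one-sided POSGs follows from a bilinear minimax argument, one invariant, and uniform convergence of the gap. Strategy decomposition, the regularity of $V^*$, its Bellman equation and the packing of beliefs by depth can all be omitted. The invariant also identifies a function with which the informed player can safely play. A natural next step is to see how much of this argument carries over to the continuous-state models of [3, 4].

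## References

[1] K. Horák, B. Bošanský, V. Kovařík, C. Kiekintveld. Solving zero-sum one-sided partially observable stochastic games. arXiv:2010.11243, 2020. Journal version in *Artificial Intelligence* 316, 2023.

[2] T. Smith, R. Simmons. Heuristic search value iteration for POMDPs. *UAI*, 2004.

[3] R. Yan, G. Santos, G. Norman, D. Parker, M. Kwiatkowska. Partially observable stochastic games with neural perception mechanisms. *FM*, 2024. arXiv:2310.11566.

[4] R. Yan, G. Santos, G. Norman, D. Parker, M. Kwiatkowska. HSVI-based online minimax strategies for partially observable stochastic games with neural perception mechanisms. *L4DC*, 2024. arXiv:2404.10679.

[5] B. G. Kaplowitz, D. Bohnet Zurcher, A. Agrawal, T. Jafari, C. Schroeder de Witt, P. W. Goldberg. Epsilon-Nash equilibria in history-dependent SA-MDPs. arXiv:2609.18829, 2026.

[6] D. Abreu, D. Pearce, E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58, 1990.

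[7] K. Judd, S. Yeltekin, J. Conklin. Computing supergame equilibria. *Econometrica* 71, 2003.

[8] D. Rosenberg. Duality and Markovian strategies. *International Journal of Game Theory* 27, 1998.

[9] M. Moravčík et al. DeepStack: Expert-level artificial intelligence in heads-up no-limit poker. *Science* 356, 2017.

[10] M. Akian, J.-P. Chancelier, B. Tran. A stochastic algorithm for deterministic multistage optimization problems. arXiv:1810.12870, 2018.

[11] M. Akian, J.-P. Chancelier, B. Tran. Tropical dynamic programming for Lipschitz multistage stochastic programming. arXiv:2010.10619, 2020.

[12] L. S. Shapley. Stochastic games. *Proceedings of the National Academy of Sciences* 39, 1953.

## Appendix A. Proofs

### Proof of Lemma 4.2

We use von Neumann's minimax theorem: a bilinear function on a product of two nonempty compact convex subsets of Euclidean spaces has a saddle point.

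Let $X$ be the set of points $x=\big(\pi_1,(\pi_1(a_1)\alpha_{a_1,o})_{a_1,o}\big)$ with $\pi_1\in\Delta(A_1)$ and all $\alpha_{a_1,o}\in K$. This set is compact. It is convex because $cK+c'K=(c+c')K$ for $c,c'\ge0$.

The sum in (2) is a linear function $f_{s,a_2}(x)$ of $x$. Each coordinate $\min_{a_2}f_{s,a_2}(x)$ of a composition is thus concave on $X$, which shows that $\Phi(K)$ is convex.

Next consider the bilinear function $F(x,\pi_2)=\sum_{s,a_2}b(s)\pi_2(a_2\mid s)f_{s,a_2}(x)$. Minimising state by state gives
$$\min_{\pi_2}F(x,\pi_2)=\mathsf{valcomp}(\pi_1,\bar\alpha)(b).$$
Using (1) and maximising over each $\alpha_{a_1,o}$ separately gives
$$\max_{\bar\alpha}F(x,\pi_2)=u^{V_K,b}(\pi_1,\pi_2).$$

Let $(x^*,\pi_2^*)$ be a saddle point of $F$ with value $m$, and let $\pi_1^*$ be the first component of $x^*$. By the first identity, $m$ is the largest value of a composition at $b$. By the second, for all $\pi_1$ and $\pi_2$,
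$$u^{V_K,b}(\pi_1,\pi_2^*)\le m\le F(x^*,\pi_2)\le u^{V_K,b}(\pi_1^*,\pi_2).$$
So $(\pi_1^*,\pi_2^*)$ is a saddle point of the stage game, with value $m$. ∎

### Proof of Proposition 6.3

Let $\gamma=1/2$. Player 1 has two actions, guessing *heads* or *tails*, and player 2 has the actions *settle* and *gamble*. Play begins in *start*.

| State | Relevant action | Reward | (Observation, next state) |
|---|---|---|---|
| start | none | 0 | (1, offer) with probability ¼; (0, offer) with ½; (0, lose) with ¼ |
| offer | settle | 41 | (1, win) |
| offer | gamble | 48 | (1, win) with ½; (0, heads) with ¼; (0, tails) with ¼ |
| heads, tails | right guess | 48 | (1, win) |
| heads, tails | wrong guess | 0 | (0, lose) |
| win | none | 48 | (1, win) |
| lose | none | 0 | (0, lose) |

Here $L=0$, $U=96$ and $\delta=48$. For $\varepsilon=1/2$ we have $\rho(1)<1$ and $\rho(2)<2$. In the order (start, offer, heads, tails, win, lose),
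$$\alpha_0=(31.5,\,84,\,48,\,48,\,96,\,0),\qquad v=(33.375,\,89,\,96,\,96,\,96,\,0).$$

At *offer*, settling costs player 2 exactly 89. Gambling costs exactly 84, whatever player 1 does. On beliefs giving equal mass to *heads* and *tails*, always gambling holds player 1 to $\alpha_0$. By Theorem 2, $V_{\rm LB}=\alpha_0$ on these beliefs at all times. All beliefs visited below are of this kind. Put
$$c_0=e_{\rm start},\qquad c_1=\tfrac23e_{\rm offer}+\tfrac13e_{\rm lose},\qquad c_2=\tfrac14e_{\rm heads}+\tfrac14e_{\rm tails}+\tfrac12e_{\rm lose}.$$

**The run.** As long as $v\in Q$, we have $V_{\rm UB}=v$ by (5). The initial gap at $c_0$ is $1.875$, so a trial begins.

1. The update at $c_0$ stores $v(c_0)$. The successors are $c_1$, with probability $3/4$ and gap $10/3$, and $e_{\rm offer}$, with probability $1/4$ and gap $5$. Since $10-3\rho(1)>5-\rho(1)>0$, the search moves to $c_1$.
2. The update at $c_1$ stores $v(c_1)$. In the stage game of $V_{\rm LB}$, player 2 must gamble. The successors are $e_{\rm win}$, with gap $0$, and $c_2$, with probability $2/3$ and gap $24$. The search moves to $c_2$.
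3. The update at $c_2$ stores $24$. The successors $e_{\rm win}$ and $e_{\rm lose}$ have gap $0$, so the descent ends.
4. The second update at $c_1$ stores at most $32+\frac12\big(\frac13\cdot96+\frac23\cdot24\big)=56$. By the Lipschitz property, $V_{\rm UB}(e_{\rm offer})\le56+48\cdot\frac23=88$.
5. The second update at $c_0$ stores at most $\frac12\big(\frac34\cdot56+\frac14\cdot88\big)=32$. The gap at $c_0$ is now at most $1/2$, and the algorithm halts.

**The strategy.** Let $\alpha$ equal $72$ on *heads* and *tails*, and $-24$ elsewhere. It is $\delta$-Lipschitz. It satisfies $\alpha(b_i)\le y_i$ at every stored point, because $\alpha(c_2)=24$, $72\le96$, and all $y_i$ are nonnegative. The argument for (5) therefore gives
$$V_{\rm UB}\big(\tfrac12e_{\rm heads}+\tfrac12e_{\rm tails}\big)\ge72 .$$
Also $V_{\rm UB}(e_{\rm win})=96$. In the stage game of $V_{\rm UB}$ at $e_{\rm offer}$, gambling with probability $z$ thus costs at least
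$$89(1-z)+z\Big(48+\tfrac12\big(\tfrac12\cdot96+\tfrac12\cdot72\big)\Big)=89+z,$$
with equality at $z=0$.

So Algorithm 3 with $V=V_{\rm UB}$ settles whenever the first observation is 1. Gambling there instead saves player 2 exactly $\frac12\cdot\frac14\cdot(89-84)=\frac58>\varepsilon$, against every strategy of player 1.

Finally, $[HV_{\rm UB}](e_{\rm offer})=89>V_{\rm UB}(e_{\rm offer})$. Since $[HV_{\rm UB}](c_1)\le56$ and $89-56>48\cdot\frac23$, the function $HV_{\rm UB}$ is not $\delta$-Lipschitz. ∎
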